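\documentclass[11pt, letterpaper]{article}

\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,esint}

\newcommand*{\R}{{\mathbb R}}
\newcommand*{\eps}{\varepsilon}
\newcommand*{\Om}{\Omega}
\newcommand*{\dO}{d_\Omega}
\newcommand*{\Hc}{\mathcal{H}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\rad}{rad}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{constr}[equation]{Construction}

\begin{document}

\title{A short construction of Frostman measures and traces on the visible boundary of domains in doubling metric measure spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
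\maketitle

\begin{abstract}
Eriksson-Bique, Gibara, Korte and Shanmugalingam proved that, in a complete doubling space with a $p$-Poincar\'e inequality, $p>1$, a domain whose boundary is uniformly thick in codimension $t<p$ carries a $p$-codimensional Frostman measure on its visible boundary. We give a short proof in which the measure is the exit distribution of a Markov chain with bounded quasihyperbolic steps. The proof needs neither a Cantor-type construction nor the self-improvement of Poincar\'e inequalities. We also give a short proof of the accompanying trace theorem.
\end{abstract}

\section{Introduction}\label{Sec:1}

Several questions in potential theory depend on how much of the boundary of a domain is \emph{visible}, meaning that it can be reached from a given interior point along John curves. A large visible boundary yields Hardy inequalities~\cite{KL, L}, and John curves together with a suitable boundary measure yield traces of Sobolev functions~\cite{Mal}.

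That a uniformly thick boundary has a large visible part was shown by Koskela, Nandi and Nicolau~\cite{KNN} for simply connected planar domains, by Azzam~\cite{Az} in $\R^n$, and by Gibara and Korte~\cite{GK} in Ahlfors regular spaces with a Poincar\'e inequality. For doubling measures there are two proofs, both by Eriksson-Bique, Gibara, Korte and Shanmugalingam. The one in~\cite{EGKS2} gives sharp content bounds for general gauges, but does not construct a measure. The one in~\cite{EGKS} constructs a Frostman measure and deduces a trace theorem. Our purpose is to reprove the two main theorems of~\cite{EGKS} by simpler means.

The argument of~\cite{EGKS}, which develops that of~\cite{GK}, builds a Cantor set from maximal separated families of chainable balls touching the boundary. It distributes mass along the resulting tree and takes a weak limit. A constant is lost in each generation, and the theorem of Keith and Zhong~\cite{KZ} provides the room in the exponent that absorbs this loss.

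From~\cite{GK} we keep the plan of iterating a one-step consequence of the Poincar\'e inequality, but our step is different. We move from $x$ to a random point closer to the boundary and within quasihyperbolic distance $N$ of $x$. Testing the Poincar\'e inequality with the quasihyperbolic distance shows that the step spreads mass out by a factor of order at least $N^p$. On the other hand, a point can receive mass from only $N$ scales. Since $p>1$, for large $N$ each step halves the supremum of the density, and the Frostman bound follows. There is no loss to absorb, no branches have to be kept apart, and the bound on the steps gives the John condition.

The tools are classical. The quasihyperbolic metric is due to Gehring and Palka~\cite{GP}, and a discrete version of it is used as a test function by Jones~\cite{J}. The gain $N^{1-p}$ is the familiar one from logarithmic cut-off functions, and a gain of the same kind appears in the proof in~\cite{KZ}.

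\subsection{Size of the visible boundary}

Write $\dO(x):=\dist(x,X\setminus\Om)$, and let $\Om_{z_0}(c)$ denote the union of all $c$-John subdomains of $\Om$ with center $z_0$. The remaining notation is explained in Section~\ref{Sec:2}. The following is~\cite[Theorem~1.1]{EGKS}, with the dependence of the Frostman constant on $z_0$ made explicit.

\begin{theorem}\label{thm:main}
Let $1<p<\infty$ and $0<t<p$. Let $(X,d,\mu)$ be complete and geodesic, with $\mu$ doubling and supporting a $p$-Poincar\'e inequality. Suppose that a domain $\Om\subsetneq X$ satisfies, for some $c_0>0$,
\begin{equation}\label{eq:thick}
\Hc^{-t}_\rho(B(w,\rho)\cap\partial\Om)\ge c_0\,\frac{\mu(B(w,\rho))}{\rho^t},
\qquad w\in\partial\Om,\quad 0<\rho<\diam(\Om).
\end{equation}
Then there are $c,C\ge1$, depending only on $p$, $t$, $c_0$ and the doubling and Poincar\'e constants, with the following property. Given $z_0\in\Om$, put
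\[
R:=\dO(z_0),\qquad K:=\frac{R^p}{\mu(B(z_0,R))},\qquad
F:=B(z_0,3R)\cap\partial\Om_{z_0}(c)\cap\partial\Om .
\]
There is a Borel probability measure $\nu_F$ with compact support $P_\infty\subset F$ such that
\begin{equation}\label{eq:Frostman}
\nu_F(B(\zeta,r))\le CK\,\frac{\mu(B(\zeta,r)\cap\Om)}{r^p},\qquad \zeta\in P_\infty,\quad 0<r<3R.
\end{equation}
Moreover,
\begin{equation}\label{eq:content}
\Hc^{-p}_R(F)\ge\frac1C\,\frac{\mu(B(z_0,R))}{R^p}.
\end{equation}
\end{theorem}

Beyond basic measure theory and elementary consequences of doubling, the proof quotes only the $5B$-covering lemma, the Arzel\`a--Ascoli theorem, and the existence of a Markov chain with a given transition kernel.

\subsection{Trace result}

The second result is~\cite[Theorem~1.6]{EGKS}.

\begin{theorem}\label{thm:trace}
In the situation of Theorem~\ref{thm:main}, let $p<\widehat q<q<\infty$, and assume that $(\Om,d,\mu\vert_\Om)$ is doubling and supports a $\widehat q$-Poincar\'e inequality. If $u\in N^{1,q}(\Om)$, then for $\nu_F$-almost every $\zeta$ there is a number $Tu(\zeta)$ with
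\begin{equation}\label{eq:trace-def}
\lim_{r\to0^+}\fint_{B(\zeta,r)\cap\Om}|u-Tu(\zeta)|\,d\mu=0.
\end{equation}
The operator $T$ is linear, and
\begin{align}
\|Tu\|_{L^q(P_\infty,\nu_F)}^q&\lesssim\frac1{\mu(B(z_0,R))}\int_{\Om_{z_0}(c)}\big(|u|^q+R^qg_u^q\big)\,d\mu,\label{eq:Lq}\\
\|Tu\|_{B^{1-p/q}_{q,q,2}(P_\infty,d,\nu_F)}^q&\lesssim K\int_\Om g_u^q\,d\mu,\label{eq:energy}
\end{align}
with implied constants independent of $u$ and $z_0$.
\end{theorem}

In~\cite{EGKS} the constant in the energy estimate is stated to be independent of $z_0$. This should be read for the measure $\nu_F/K$, whose Frostman constant is independent of $z_0$: replacing $\nu_F$ by $\nu_F/K$ removes the factor $K$ from~\eqref{eq:energy}. For the probability measure the factor is needed; see Section~\ref{Sec:6}.

\subsection{Structure of the paper}

Section~\ref{Sec:2} contains the definitions and the proofs of two standard lemmas. The measure is constructed in Section~\ref{Sec:3}, and Section~\ref{Sec:4} finishes the proof of Theorem~\ref{thm:main}. Traces are treated in Section~\ref{Sec:5}, and Section~\ref{Sec:6} comments on the scope of the argument.

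\section{Preliminaries}\label{Sec:2}

Balls are open unless written $\overline B$, and have positive and finite measure. For $B=B(x,r)$ we write $\rad(B)=r$, $aB=B(x,ar)$ and $u_B=\fint_Bu\,d\mu$.

\begin{definition}
The measure $\mu$ is \emph{doubling} if $\mu(2B)\le C_d\,\mu(B)$ for all balls $B$. It supports a \emph{$p$-Poincar\'e inequality} if there are $C_P,\kappa\ge1$ such that
\[
\fint_B|u-u_B|\,d\mu\le C_P\rad(B)\left(\fint_{\kappa B}(\Lip u)^p\,d\mu\right)^{1/p}
\]
for all balls $B$ and all locally Lipschitz $u$. Here $\Lip u(x):=\limsup_{y\to x}|u(x)-u(y)|/d(x,y)$.
\end{definition}

For a doubling measure, two balls have comparable measures if their radii are comparable and the distance between their centers is at most a fixed multiple of the radii. Each closed ball is covered by a bounded number of balls of half the radius, so it is compact when $X$ is complete.

\begin{definition}
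The \emph{$t$-codimensional content} $\Hc^{-t}_\rho(A)$ is the infimum of $\sum_i\mu(B_i)/\rad(B_i)^t$ over finite or countable covers of $A$ by balls $B_i$ of radius at most $\rho$.
\end{definition}

\noindent{\bf Standing assumptions:}
\emph{From now on $X$, $\Om$, $z_0$, $R$ and $K$ are as in Theorem~\ref{thm:main}. Outside Section~\ref{Sec:5}, the constants implied by $\lesssim$ depend only on the data $p,t,c_0,C_d,C_P,\kappa$.}

\medskip

Hypothesis~\eqref{eq:thick} enters only through the next lemma. Its proof is the argument of Heinonen and Koskela~\cite[Theorem~5.9]{HK}, on which~\cite{EGKS, GK} also rely.

\begin{lemma}\label{lem:BP}
Let $B=B(w,r)$ with $w\in\partial\Om$ and $0<r<\diam(\Om)$. If $u$ is locally Lipschitz on $X$ and vanishes outside $\Om$, then
\[
|u_B|^p\,\frac{\mu(B)}{r^p}\lesssim\int_{3\kappa B}(\Lip u)^p\,d\mu .
\]
\end{lemma}

\begin{proof}
Put $g=\Lip u$. For $\zeta\in B\cap\partial\Om$ and $j\ge0$, let $r_j=2^{1-j}r$ and $B_j=B(\zeta,r_j)$. Since $B\subset B_0$ and $u_{B_j}\to u(\zeta)=0$, telescoping gives
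\[
|u_B|\lesssim\sum_{j\ge0}r_j\left(\fint_{\kappa B_j}g^p\,d\mu\right)^{1/p}
\lesssim r^{1-t/p}\,\sup_{j\ge0}\left(r_j^t\fint_{\kappa B_j}g^p\,d\mu\right)^{1/p},
\]
where the second step uses $t<p$. Hence one of the balls $D=\kappa B_j\subset3\kappa B$ satisfies
\begin{equation}\label{eq:good-ball}
|u_B|^p\,\frac{\mu(D)}{\rad(D)^t}\lesssim r^{p-t}\int_Dg^p\,d\mu .
\end{equation}
Among the balls so obtained, choose disjoint ones $D_i$ such that the balls $5D_i$ cover $B\cap\partial\Om$. Then $\mu(B)/r^t\lesssim\sum_i\mu(D_i)/\rad(D_i)^t$. Indeed, this follows from~\eqref{eq:thick} if every $5D_i$ has radius at most $r$. Otherwise some $D_i$ has radius between $r/5$ and $2\kappa r$, and by doubling that term alone suffices. Now sum~\eqref{eq:good-ball} over the $D_i$.
\end{proof}

\begin{definition}
A domain $U$ is \emph{$c$-John with center $z_0$} if each $y\in U$ is joined to $z_0$ by a curve in $U$ such that, at every point $z$ of the curve, the length travelled from $y$ is at most $c\,d_U(z)$. The set $\partial\Om_{z_0}(c)\cap\partial\Om$ is the \emph{visible boundary}.
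\end{definition}

For $c\ge1$, let $\Gamma(c)$ be the family of $1$-Lipschitz maps $\gamma:[0,cR]\to X$ with
\[
\gamma(0)\in\partial\Om,\qquad\gamma(cR)=z_0,\qquad \dO(\gamma(s))\ge s/c\quad\text{for all }s,
\]
and let $V(c):=\{\gamma(0):\gamma\in\Gamma(c)\}$.

\begin{lemma}\label{lem:John}
The set $V(c)$ is a compact subset of $\partial\Om_{z_0}(c)\cap\partial\Om$. For $\gamma\in\Gamma(c)$ and $0<s\le cR$,
\begin{equation}\label{eq:corkscrew}
B(\gamma(s),s/c)\subset\Om_{z_0}(c)\cap B(\gamma(0),2s).
\end{equation}
\end{lemma}

\begin{proof}
Compactness follows from the Arzel\`a--Ascoli theorem. For $\gamma\in\Gamma(c)$ let $U:=\bigcup_{0<s\le cR}B(\gamma(s),s/c)\subset\Om$. Since $\gamma(0)\in\overline U\setminus\Om$ and $d(\gamma(s),\gamma(0))\le s$, the other claims follow once $U$ is known to be $c$-John with center $z_0$.

Join $y\in B(\gamma(s),s/c)$ to $\gamma(s)$ by a geodesic, and continue along $\gamma$ to $z_0$. At a point $z$ of the geodesic, the length travelled is less than $s/c-d(z,\gamma(s))\le d_U(z)$. At $z=\gamma(s')$ with $s'\ge s$, it is at most $s/c+s'-s\le s'\le c\,d_U(z)$.
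\end{proof}

\begin{definition}
The \emph{quasihyperbolic length} of a rectifiable curve $\gamma$ in $\Om$ is $\int_\gamma ds/\dO$. The \emph{quasihyperbolic distance} $k(x,y)$ is the infimum of this length over curves joining $x$ to $y$ in $\Om$.
\end{definition}

Integration along a geodesic of $X$ gives
\begin{equation}\label{eq:k-upper}
k(x,y)\le\frac{d(x,y)}{\dO(x)-d(x,y)}\qquad\text{if }d(x,y)<\dO(x).
\end{equation}
As $\Om$ is connected, $k$ is therefore finite and locally Lipschitz on $\Om\times\Om$, with $\Lip k(x,\cdot)\le1/\dO$. Along a curve parametrized by arclength, the derivative of $\log\dO$ is at most $1/\dO$ in absolute value. So if $\gamma$ starts at $x$ and has quasihyperbolic length less than $N$, then
\begin{equation}\label{eq:k-curve}
e^{-N}\dO(x)<\dO<e^N\dO(x)\ \text{ on }\gamma,\qquad\text{and hence}\qquad\ell(\gamma)\le Ne^N\dO(x).
\end{equation}

\section{Construction of the Frostman measure $\nu_F$}\label{Sec:3}

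Let $N\ge144\kappa$ be an integer. Until $N$ is fixed in Construction~\ref{constr}, implied constants do not depend on it. Equip $\Om$ with the measure $dm:=\dO^{-p}\,d\mu$, and define the set of possible steps from $x\in\Om$ by
\[
S(x):=\left\{y\in\Om\,:\,k(x,y)<N,\quad d(x,y)<\tfrac43\dO(x),\quad \dO(y)<\tfrac13\dO(x)\right\}.
\]
By~\eqref{eq:k-curve} we have $\dO>e^{-N}\dO(x)$ on $S(x)$. In particular, $m(S(x))<\infty$.

\begin{lemma}\label{lem:spread}
For every $x\in\Om$,
\[
m(S(x))\gtrsim N^p\,\frac{\mu(B(x,\dO(x)))}{\dO(x)^p}.
\]
\end{lemma}

\begin{proof}
Let $u:=(N/2-k(x,\cdot))_+$ in $\Om$ and $u:=0$ elsewhere. By~\eqref{eq:k-curve}, $u$ vanishes on the neighborhood $\{\dO<e^{-N}\dO(x)\}$ of $X\setminus\Om$. Thus $u$ is locally Lipschitz on $X$, with $\Lip u\le1/\dO$ on $\{k(x,\cdot)<N\}$ and $\Lip u=0$ elsewhere.

Let $w$ be a point of $X\setminus\Om$ nearest to $x$. As $X$ is geodesic, $w\in\partial\Om$. Put $r:=\dO(x)/(9\kappa)<\diam(\Om)$ and $B:=B(w,r)$. Points of $3\kappa B=B(w,\dO(x)/3)$ satisfy the last two conditions defining $S(x)$, so Lemma~\ref{lem:BP} gives
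\[
|u_B|^p\,\frac{\mu(B)}{r^p}\lesssim\int_{3\kappa B}(\Lip u)^p\,d\mu\le m(S(x)).
\]
By doubling, it remains to show that $u_B\gtrsim N$. Take $x'$ on a geodesic from $w$ to $x$ with $d(w,x')=r/2$. The ball $B(x',r/4)$ lies in $B\cap B(x,\dO(x)-r/4)$. On it, \eqref{eq:k-upper} gives $k(x,\cdot)\le4\dO(x)/r=36\kappa\le N/4$, and so $u\ge N/4$. Since $u\ge0$ and $\mu(B(x',r/4))\gtrsim\mu(B)$, the claim follows.
\end{proof}

Define the transition density
\[
\pi(x,y):=\frac{\chi_{S(x)}(y)}{m(S(x))},\qquad x,y\in\Om .
\]
It is a Borel function because $\{(x,y):y\in S(x)\}$ is open. Its $m$-integral in $y$ equals $1$. The key point is that its $m$-integral in $x$ is small.

\begin{lemma}\label{lem:contract}
For every $y\in\Om$ we have $\int_\Om\pi(x,y)\,dm(x)\lesssim N^{1-p}$.
\end{lemma}

\begin{proof}
If $y\in S(x)$, then $\dO(y)<\dO(x)<e^N\dO(y)$. Hence, with $\rho_j:=e^j\dO(y)$, the point $x$ belongs to one of the $N$ sets
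\[
G_j:=\{x\in\Om\,:\,y\in S(x),\ \rho_j\le\dO(x)<e\rho_j\},\qquad j=0,\dots,N-1.
\]
Each $x\in G_j$ satisfies $x\in B(y,4\rho_j)\subset B(x,6\dO(x))$. By Lemma~\ref{lem:spread} and doubling,
\[
\int_\Om\pi(x,y)\,dm(x)\lesssim N^{-p}\sum_{j=0}^{N-1}\int_{G_j}\frac{d\mu(x)}{\mu(B(x,\dO(x)))}
\lesssim N^{-p}\sum_{j=0}^{N-1}\frac{\mu(G_j)}{\mu(B(y,4\rho_j))}\le N^{1-p}.\qedhere
\]
\end{proof}

\begin{constr}\label{constr}
Since $p>1$, we may fix $N$, depending only on the data, so that
\begin{equation}\label{eq:half}
\int_\Om\pi(x,y)\,dm(x)\le\frac12\qquad\text{for all }y\in\Om .
\end{equation}
Let $x_0=z_0,x_1,x_2,\dots$ be the Markov chain on $\Om$ with transition probabilities $\pi(x,y)\,dm(y)$. After discarding a null event, $x_{n+1}\in S(x_n)$ for all $n$. Thus $\dO(x_{n+1})<\frac13\dO(x_n)$ and $d(x_n,x_{n+1})<\frac43\dO(x_n)$. It follows that $x_n$ converges to a point $x_\infty\in\partial\Om$, and that
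\begin{equation}\label{eq:tail}
d(x_n,x_\infty)\le2\dO(x_n),\qquad n\ge0.
\end{equation}
Let $\nu_F$ be the law of $x_\infty$ and let $P_\infty$ be its support. By~\eqref{eq:tail}, $P_\infty$ is a compact subset of $\overline B(z_0,2R)$.
\end{constr}

\begin{prop}\label{prop:Frostman}
For all $\zeta\in X$ and $0<r<3R$,
\begin{equation}\label{eq:growth}
\nu_F(B(\zeta,r))\lesssim K\,\frac{\mu(B(\zeta,r))}{r^p}.
\end{equation}
\end{prop}

\begin{proof}
For $n\ge1$ the law of $x_n$ is $f_n\,dm$, where
\[
f_1=\pi(z_0,\cdot),\qquad f_{n+1}(y)=\int_\Om f_n(x)\,\pi(x,y)\,dm(x).
\]
Lemma~\ref{lem:spread} gives $f_1\lesssim K$, and~\eqref{eq:half} gives $\sup f_{n+1}\le\frac12\sup f_n$. Hence $\sum_{n\ge1}f_n\lesssim K$.

Suppose that $x_\infty\in B(\zeta,r)$, and let $n$ be the first index with $\dO(x_n)<r/3$. Then $n\ge1$ because $r<3R$, and so $\dO(x_n)>e^{-N}\dO(x_{n-1})\ge e^{-N}r/3$. Together with~\eqref{eq:tail}, this shows that $x_n$ lies in
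\[
W:=\{y\in B(\zeta,2r)\,:\,\dO(y)>e^{-N}r/3\}.
\]
Therefore
\[
\nu_F(B(\zeta,r))\le\sum_{n\ge1}\mathbb P(x_n\in W)=\int_W\sum_{n\ge1}f_n\,dm\lesssim K\,m(W)\lesssim K\,\frac{\mu(B(\zeta,r))}{r^p}.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{Sec:4}

Set $c:=2Ne^{2N}$. Given a trajectory of the chain, join $x_n$ to $x_{n+1}$ by a curve $\gamma_n$ of quasihyperbolic length less than $N$. For $z$ on $\gamma_n$, \eqref{eq:k-curve} gives
\[
\sum_{j\ge n}\ell(\gamma_j)\le Ne^N\sum_{j\ge n}\dO(x_j)\le\tfrac32Ne^N\dO(x_n)\le c\,\dO(z).
\]
In particular, the $\gamma_n$ form a curve from $z_0$ to $x_\infty$ of length at most $cR$. Parametrize it by arclength starting from $x_\infty$, and let it rest at $z_0$ until time $cR$. By the displayed inequality the resulting map belongs to $\Gamma(c)$, so $x_\infty\in V(c)$. Since $V(c)$ is closed, Lemma~\ref{lem:John} yields
\[
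P_\infty\subset V(c)\cap\overline B(z_0,2R)\subset F.
\]

If $\zeta\in P_\infty$ and $0<r<3R$, then~\eqref{eq:corkscrew} with $s=r/2$ shows that $B(\zeta,r)\cap\Om$ contains a ball of radius $r/(2c)$. Thus $\mu(B(\zeta,r))\lesssim\mu(B(\zeta,r)\cap\Om)$, and~\eqref{eq:Frostman} follows from~\eqref{eq:growth}. Finally, if balls $B_i$ of radius at most $R$ cover $F$, then~\eqref{eq:growth} gives
\[
1\le\sum_i\nu_F(B_i)\lesssim K\sum_i\frac{\mu(B_i)}{\rad(B_i)^p}.
\]
This proves~\eqref{eq:content} and completes the proof of Theorem~\ref{thm:main}.\qed

\section{Traces on the visible boundary}\label{Sec:5}

We now assume the hypotheses of Theorem~\ref{thm:trace}. Implied constants may also depend on $q$, $\widehat q$ and the doubling and Poincar\'e constants of $\Om$. Write $\nu=\nu_F$, $\theta=1-p/q$ and $\|\cdot\|=\|\cdot\|_{L^q(\nu)}$. The Besov energy in~\eqref{eq:energy} is
\[
\|v\|^q_{B^\theta_{q,q,2}(P_\infty,d,\nu)}:=\iint_{\zeta\ne\xi}\frac{|v(\zeta)-v(\xi)|^q}{d(\zeta,\xi)^{\theta q}\,\nu(B(\zeta,2d(\zeta,\xi)))}\,d\nu(\xi)\,d\nu(\zeta).
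\]
The class $N^{1,q}(\Om)$ consists of the $q$-integrable functions $u$ that have an upper gradient in $L^q(\Om)$. An upper gradient is a Borel function $g\ge0$ with $|u(x)-u(y)|\le\int_\gamma g\,ds$ for every nonconstant rectifiable curve $\gamma$ in $\Om$, where $x,y$ are its end points. We use three standard facts about such $u$.
\begin{itemize}
\item[(a)] There is a minimal $q$-weak upper gradient $g_u$. For open $U\subset\Om$, the integral $\int_Ug_u^q\,d\mu$ is the infimum of $\int_Ug^q\,d\mu$ over the upper gradients $g$ of $u\vert_U$ \cite[Chapters~1--2]{BB}.
\item[(b)] The $\widehat q$-Poincar\'e inequality on $\Om$, whose dilation factor we call $\lambda\ge1$, holds for the pair $u,g_u$. Indeed, under our assumptions on $X$, locally Lipschitz functions $v$ are dense in $N^{1,q}(\Om)$ \cite[Theorem~5.47]{BB} and satisfy $g_v=\Lip v$ almost everywhere \cite[Theorem~6.1]{Ch}.
\item[(c)] By (b) and~\cite[Theorem~3.2]{HaK}, for $x,y\in\Om$ outside a null set,
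\begin{equation}\label{eq:pointwise}
|u(x)-u(y)|\lesssim d(x,y)\,(h(x)+h(y)),
\end{equation}
where $h=(M(g_u^{\widehat q}))^{1/\widehat q}$ and $M$ is the Hardy--Littlewood maximal operator of $\Om$. Since $q>\widehat q$, the maximal theorem gives $\int_\Om h^q\,d\mu\lesssim\int_\Om g_u^q\,d\mu$.
\end{itemize}
We extend $h$ and $g_u$ by zero to $X$. The use of~\eqref{eq:pointwise} for traces goes back to Haj\l asz and Martio~\cite{HM}, and the chain of balls below is like those in~\cite{EGKS, Mal}.

\begin{proof}[Proof of Theorem~\ref{thm:trace}: Existence and $L^q$-estimate]
Let $\eps:=1/(2\lambda c)$, and for $i\ge0$ put
\[
s_i:=(1-\eps)^i\,cR,\qquad A_if(\zeta):=\left(\fint_{B(\zeta,2s_i)}|f|^q\,d\mu\right)^{1/q}.
\]
Estimate~\eqref{eq:growth} also holds for $3R\le r\le2cR$. Indeed, if such a ball $B(\zeta,r)$ meets $P_\infty$, then $B(z_0,R)\subset B(\zeta,2r)$, so the right-hand side is $\gtrsim1$. Hence Fubini's theorem and doubling give
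\begin{equation}\label{eq:Fubini}
\|A_if\|^q\lesssim\int_X|f(x)|^q\,\frac{\nu(B(x,2s_i))}{\mu(B(x,2s_i))}\,d\mu(x)\lesssim Ks_i^{-p}\int_X|f|^q\,d\mu .
\end{equation}
Since $\sum_is_i^\theta\lesssim R^\theta$, it follows that
\begin{equation}\label{eq:sum}
\Big\|\sum_{i\ge0}s_i\,A_if\Big\|^q\lesssim KR^{q-p}\int_X|f|^q\,d\mu .
\end{equation}

For $\zeta\in P_\infty$ choose $\gamma\in\Gamma(c)$ with $\gamma(0)=\zeta$, and let $D_i=D_i(\zeta):=B(\gamma(s_i),\eps s_i)$. Then $D_0=B(z_0,R/(2\lambda))$ does not depend on $\zeta$, and by~\eqref{eq:corkscrew},
\begin{equation}\label{eq:chain}
D_i\cup D_{i+1}\subset2D_i\subset2\lambda D_i\subset\Om_{z_0}(c)\cap B(\zeta,2s_i).
\end{equation}
The balls $D_i$, $D_{i+1}$ and $B(\zeta,2s_i)$ have comparable measures, so averaging~\eqref{eq:pointwise} gives
\[
|u_{D_{i+1}}-u_{D_i}|\lesssim\fint_{B(\zeta,2s_i)\cap\Om}|u-u_{D_i}|\,d\mu\lesssim s_i\,A_ih(\zeta).
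\]
By~\eqref{eq:sum} the right-hand side is summable for $\nu$-almost every $\zeta$. For such $\zeta$ the limit $Tu(\zeta):=\lim_iu_{D_i}$ exists, and~\eqref{eq:trace-def} holds along $r=2s_i$. It then holds for all $r\to0^+$, because consecutive sets $B(\zeta,2s_i)\cap\Om$ have comparable measures. By~\eqref{eq:trace-def}, $Tu$ is measurable, independent of the chosen curves, and linear in $u$.

Applying (b) on the balls $2D_i$ and using~\eqref{eq:chain}, we get
\[
|Tu(\zeta)|\le|u_{D_0}|+\sum_{i\ge0}|u_{D_{i+1}}-u_{D_i}|\lesssim|u_{D_0}|+\sum_{i\ge0}s_i\,A_i\big(g_u\chi_{\Om_{z_0}(c)}\big)(\zeta).
\]
Now~\eqref{eq:Lq} follows from H\"older's inequality on $D_0$ and~\eqref{eq:sum}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trace}: Energy estimate]
By~\eqref{eq:chain}, $D_i(\zeta)$ lies in the layer $L_i:=\{\eps s_i\le\dO\le2s_i\}$. So $h_i:=A_i(h\chi_{L_i})$ satisfies $\fint_{D_i(\zeta)}h\,d\mu\lesssim h_i(\zeta)$. The layers have bounded overlap, and therefore~\eqref{eq:Fubini} and (c) give
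\begin{equation}\label{eq:layers}
\sum_{i\ge0}s_i^p\,\|h_i\|^q\lesssim K\int_\Om g_u^q\,d\mu .
\end{equation}

Let $\zeta\ne\xi$ be points of $P_\infty$ at which $Tu$ is defined. Since $d(\zeta,\xi)\le4R\le s_0$, there is $j\ge0$ with $s_{j+1}<d(\zeta,\xi)\le s_j$, and then $2d(\zeta,\xi)>s_j$. Average~\eqref{eq:pointwise} over $D_j(\zeta)\times D_j(\xi)$, and over $D_i\times D_{i+1}$ for $i\ge j$ in each of the two chains. Summing gives
\[
|Tu(\zeta)-Tu(\xi)|\lesssim b_j(\zeta)+b_j(\xi),\qquad\text{where }b_j:=\sum_{i\ge j}s_ih_i .
\]
Consequently,
\[
\|Tu\|^q_{B^\theta_{q,q,2}(P_\infty,d,\nu)}\lesssim\sum_{j\ge0}s_j^{-\theta q}\iint_{d(\zeta,\xi)\le s_j}\frac{b_j(\zeta)^q+b_j(\xi)^q}{\nu(\overline B(\zeta,s_j))}\,d\nu(\xi)\,d\nu(\zeta)
\lesssim\sum_{j\ge0}\big(s_j^{-\theta}\|b_j\|\big)^q .
\]
In the last step, the term $b_j(\zeta)^q$ is integrated first in $\xi$. For the term $b_j(\xi)^q$ we use
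\[
\int_{\overline B(\xi,s_j)}\frac{d\nu(\zeta)}{\nu(\overline B(\zeta,s_j))}\lesssim1.
\]
This holds because $\overline B(\xi,s_j)$ is covered by boundedly many balls of radius $s_j/2$. Each of them lies in $\overline B(\zeta,s_j)$ for all of its points $\zeta$, and so contributes at most $1$. Finally,
\[
s_j^{-\theta}\|b_j\|\le\sum_{i\ge j}(1-\eps)^{\theta(i-j)}\,s_i^{p/q}\|h_i\|,
\]
so Young's inequality for sequences and~\eqref{eq:layers} yield~\eqref{eq:energy}.
\end{proof}

\section{Concluding remarks}\label{Sec:6}

The proof of Theorem~\ref{thm:main} is local, which answers a question raised after Theorem~1.1 of~\cite{EGKS}. The set $Y:=\{x\in\Om:d(x,z_0)+2\dO(x)\le2R\}$ contains $z_0$, and $S(x)\subset Y$ for $x\in Y$. We may therefore restrict $x$ to $Y$ throughout Section~\ref{Sec:3}. Then~\eqref{eq:thick} is used only for $w\in\partial\Om\cap B(z_0,2R)$ and $\rho<R$. Also, the functions in Lemma~\ref{lem:BP} vanish on all of $X\setminus\Om$, so the set $B(w,\rho)\cap\partial\Om$ in~\eqref{eq:thick} may be replaced by $B(w,\rho)\setminus\Om$.

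The factor $K$ in~\eqref{eq:energy} is forced by scaling. Let $\Om$ be the upper half-space in $\R^n$, with $t=1<p<n$. Construction~\ref{constr} commutes with dilations. Dilating $z_0$ and $u$ by a factor $\tau$ multiplies the left-hand side of~\eqref{eq:energy} by $\tau^{p-q}$ and $\int_\Om g_u^q\,d\mu$ by $\tau^{n-q}$. Their ratio is multiplied by $\tau^{p-n}$, exactly as $K$ is.

Two refinements that go beyond Theorem~\ref{thm:main} are not recovered here: the estimate without loss of exponent in~\cite{EGKS2}, and the chord-arc subdomains obtained in $\R^n$ in~\cite{Az}.

\begin{thebibliography}{99}
\frenchspacing
\bibitem{Az} J. Azzam:
\emph{Accessible parts of the boundary for domains with lower content regular complements.}
Ann. Acad. Sci. Fenn. Math. {\bf 44} (2019), 889--901.
\bibitem{BB} A. Bj\"orn, J. Bj\"orn:
\emph{Nonlinear potential theory on metric spaces.}
EMS Tracts in Mathematics {\bf 17}, European Mathematical Society, Z\"urich, 2011.
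\bibitem{Ch} J. Cheeger:
\emph{Differentiability of Lipschitz functions on metric measure spaces.}
Geom. Funct. Anal. {\bf 9} (1999), 428--517.
\bibitem{EGKS} S. Eriksson-Bique, R. Gibara, R. Korte, N. Shanmugalingam:
\emph{Traces of Newton-Sobolev functions on the visible boundary of domains in doubling metric measure spaces supporting a $p$-Poincar\'e inequality.}
arXiv:2308.09800.
\bibitem{EGKS2} S. Eriksson-Bique, R. Gibara, R. Korte, N. Shanmugalingam:
\emph{Sharp Hausdorff content estimates for accessible boundaries of domains in metric measure spaces of controlled geometry.}
Trans. Amer. Math. Soc. Ser. B {\bf 11} (2024), 1435--1461.
\bibitem{GP} F. W. Gehring, B. P. Palka:
\emph{Quasiconformally homogeneous domains.}
J. Analyse Math. {\bf 30} (1976), 172--199.
\bibitem{GK} R. Gibara, R. Korte:
\emph{Accessible parts of the boundary for domains in metric measure spaces.}
Ann. Fenn. Math. {\bf 47} (2022), 695--706.
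\bibitem{HaK} P. Haj\l asz, P. Koskela:
\emph{Sobolev met Poincar\'e.}
Mem. Amer. Math. Soc. {\bf 145} (2000), no. 688.
\bibitem{HM} P. Haj\l asz, O. Martio:
\emph{Traces of Sobolev functions on fractal type sets and characterization of extension domains.}
J. Funct. Anal. {\bf 143} (1997), 221--246.
\bibitem{HK} J. Heinonen, P. Koskela:
\emph{Quasiconformal maps in metric spaces with controlled geometry.}
Acta Math. {\bf 181} (1998), 1--61.
\bibitem{J} P. W. Jones:
\emph{Extension theorems for BMO.}
Indiana Univ. Math. J. {\bf 29} (1980), 41--66.
\bibitem{KZ} S. Keith, X. Zhong:
\emph{The Poincar\'e inequality is an open ended condition.}
Ann. of Math. (2) {\bf 167} (2008), 575--599.
\bibitem{KL} P. Koskela, J. Lehrb\"ack:
\emph{Weighted pointwise Hardy inequalities.}
J. Lond. Math. Soc. (2) {\bf 79} (2009), 757--779.
\bibitem{KNN} P. Koskela, D. Nandi, A. Nicolau:
\emph{Accessible parts of boundary for simply connected domains.}
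Proc. Amer. Math. Soc. {\bf 146} (2018), 3403--3412.
\bibitem{L} J. Lehrb\"ack:
\emph{Weighted Hardy inequalities beyond Lipschitz domains.}
Proc. Amer. Math. Soc. {\bf 142} (2014), 1705--1715.
\bibitem{Mal} L. Mal\'y:
\emph{Trace and extension theorems for Sobolev-type functions in metric spaces.}
arXiv:1704.06344.
\end{thebibliography}

\end{document}
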